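\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage{a4wide}

\newcommand\pr{\mathrm{P}}
\newcommand\Erw{\mathrm{E}}
\newcommand\Bin{\mathrm{Bin}}
\newcommand\order{\mathcal{N}}
\newcommand\cJ{\mathcal{J}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\hnp{H_d(n,p)}
\newcommand\bc[1]{\left({#1}\right)}
\newcommand\brk[1]{\left[{#1}\right]}

\title{The Order of the Giant Component of Random Hypergraphs via a Renewal Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the local limit theorem of Behrisch, Coja-Oghlan, and Kang for the order of the giant component of the random $d$-uniform hypergraph $\hnp$.
The proof keeps $p$ fixed and adds vertices one at a time.
The Gaussian density comes from an exact formula, and a renewal equation shows that the remaining factor is constant.
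No central limit theorem, no smoothing argument, and no earlier result on random hypergraphs is needed.
\end{abstract}

\section{Introduction and Results}\label{Sec_Results}

A hypergraph is \emph{$d$-uniform} if all its edges have exactly $d$ vertices.
Its \emph{components} are the minimal non-empty vertex sets $G$ such that no edge meets both $G$ and its complement, and it is \emph{connected} if it has just one component.
The \emph{order} of a component is its number of vertices, and $\order(H)$ stands for the largest order of a component of $H$.

Fix $d\geq2$ and write $[n]=\{1,\ldots,n\}$.
The random hypergraph $\hnp$ is obtained by making each $d$-subset of $[n]$ an edge with probability $p$, independently of all others.
Its expected vertex degree is $c=\binom{n-1}{d-1}p$.

\subsubsection{The giant component.}
A component of linear order appears when $c$ passes $(d-1)^{-1}$.
This is due to Erd\H{o}s and R\'enyi~\cite{ER60} for $d=2$ and to Schmidt-Pruzan and Shamir~\cite{SPS85} for general $d$.
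For $c>(d-1)^{-1}$ let $\rho$ be the unique root in $(0,1)$ of
\begin{equation}\label{eqrho}
\rho=\exp(c(\rho^{d-1}-1)),
\end{equation}
and put
\begin{equation}\label{eqsigma}
\mu=(1-\rho)n,\qquad
\sigma^2=\frac{\rho\brk{1-\rho+c(d-1)(\rho-\rho^{d-1})}}{(1-c(d-1)\rho^{d-1})^2}\,n.
\end{equation}
Coja-Oghlan, Moore, and Sanwalani~\cite{CMS07} identified $\mu$ and $\sigma^2$ as the asymptotic mean and variance of $\order(\hnp)$.

\subsubsection{Central and local limit theorems.}
Behrisch, Coja-Oghlan, and Kang~\cite{BCK} showed that the fluctuations about $\mu$ are Gaussian.

\begin{theorem}\label{Thm_CLT}
If $c=c(n)$ stays in a compact subinterval of $((d-1)^{-1},\infty)$, then the law of $(\order(\hnp)-\mu)/\sigma$ tends to the standard normal law.
\end{theorem}

Their main result gives the probability of each individual value. Let
$$\varphi(k)=\frac1{\sqrt{2\pi}\,\sigma}\exp\brk{-\frac{(k-\mu)^2}{2\sigma^2}}.$$

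\begin{theorem}\label{Thm_LLT}
Let $d\geq2$, let $\cJ\subset((d-1)^{-1},\infty)$ be a compact interval, let $v=v(n)=o(n^{2/3})$, and let $\delta>0$.
There is an $n_0$ such that for all $n\geq n_0$, all $p$ with $c\in\cJ$, and all integers $\nu$ with $|\nu-\mu|\leq v$,
$$(1-\delta)\varphi(\nu)\leq\pr\brk{\order(\hnp)=\nu}\leq(1+\delta)\varphi(\nu).$$
\end{theorem}

In~\cite{BCK} this is stated for $(\nu-\mu)/\sigma$ in a compact interval.
As $\sigma=\Theta(\sqrt n)$, that case is covered by $v=n^{0.6}$; the wider range costs nothing extra here.
The purpose of this paper is a simple proof of Theorem~\ref{Thm_LLT}.
Theorem~\ref{Thm_CLT} then follows by summing over $\nu$.

\subsubsection{Related work.}
For graphs, the central and local limit theorems go back to Stepanov~\cite{Ste70}; see also Pittel and Wormald~\cite{PW05} and Luczak and \L uczak~\cite{LL06}.
For hypergraphs, the proof in~\cite{BCK} has two stages.
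Central limit theorems are derived by Stein's method from the moment estimates of~\cite{CMS07}.
They are then made local by \emph{smoothing}, that is, by exposing the edges in several rounds so as to split off a binomial summand.
Bollob\'as and Riordan~\cite{BR12} found a much shorter proof of Theorem~\ref{Thm_CLT}, based on an exploration process and the martingale central limit theorem.
In~\cite{BR16} they developed a different smoothing argument, which also starts from a central limit theorem and works close to the threshold.
For $c\to\infty$ they showed that smoothing alone suffices~\cite{BR18}.
Anastos, Erde, Kang, and Pfenninger~\cite{AEKP} recently gave another short proof of the central limit theorem for graphs.
For $d\geq3$ and $c\in\cJ$ we know of no earlier proof of the local limit theorem that avoids either of the two stages.

The work closest to ours is that of R\'ath~\cite{Rath}, who proved the central limit theorem for graphs by comparing $G(m,p)$ with $G(n,p)$.
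Formula~\eqref{eqratio} below is the hypergraph form of his change of measure (his paper also points to a generalization by Lemaire), and the proof of Proposition~\ref{Prop_LLN} follows his approach.
The passage from the component of a fixed vertex to the largest component is taken from van der Hofstad, Kager, and M\"uller~\cite{HKM}, as it is in~\cite{Rath}.
Lemma~\ref{Lemma_EFP} is the classical argument behind the renewal theorem of Erd\H{o}s, Feller, and Pollard~\cite{EFP}.
Studying the effect of one extra vertex is familiar from the cavity method (e.g.,~\cite{EMH}), and summing component counts over the history of a random graph process appears in Janson~\cite{J93}.
The new ingredient is the renewal equation of Section~\ref{Sec_Sojourn}, which turns the change of measure into point probabilities.

\subsubsection{Techniques and outline.}
Let $u(m,k)$ be the probability that vertex $1$ lies in a component of order $k$ in $H_d(m,p)$.
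We want to know how $u(n,k)$ depends on $k$.
This is difficult, because $u$ contains as a factor the probability that $H_d(k,p)$ is connected.
However, that factor does not involve $m$.
So the function $m\mapsto u(m,k)$ is explicit up to a constant, and a Taylor expansion shows that it is a Gaussian curve.

Only the area $a_k$ under this curve remains unknown.
If vertices are added one by one, $a_k$ is the expected time for which the component of vertex $1$ has order $k$.
This order passes each level just once, and near $\mu$ it grows by small jumps whose law hardly varies.
Hence the $a_k$ satisfy a renewal equation, which forces them to be asymptotically equal.
Their common value is fixed by the total probability.

Section~\ref{Sec_Pre} contains the exact formula and two standard lemmas.
In Section~\ref{Sec_Proof} we deduce Theorem~\ref{Thm_LLT} from three propositions and prove two of them.
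Section~\ref{Sec_Sojourn} proves the third, and Section~\ref{Sec_Conclusion} offers closing remarks.

\section{Preliminaries}\label{Sec_Pre}

From now on we consider a sequence of pairs $(n,p)$ along which $n\to\infty$ and $c$ tends to a limit in $((d-1)^{-1},\infty)$.
Asymptotic notation refers to this sequence, and $n$ is assumed to be large.
All estimates are uniform in the other variables over the stated ranges.

Let
$$g(x)=\ln x-cx^{d-1}\qquad(x>0).$$
Then $g''(x)\leq-x^{-2}$, $g(0+)=-\infty$, and $g'(1)<0$.
So there is exactly one $\rho\in(0,1)$ with $g(\rho)=g(1)$, which is equation~\eqref{eqrho}, and $g'(\rho)>0$.
By the implicit function theorem, $\rho$ is continuous in $c$.
Thus $\rho$ has a limit in $(0,1)$, and the quantities
$$A=g'(\rho)-g'(1)=\frac{1-\rho+c(d-1)(\rho-\rho^{d-1})}{\rho},\qquad
B=g'(\rho)=\frac{1-c(d-1)\rho^{d-1}}{\rho}$$
have positive limits. By~\eqref{eqsigma}, $\sigma^2=An/B^2$.

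For each pair $(n,p)$, make every $d$-set of positive integers an edge with probability $p$, independently.
Let $H_m$ be the hypergraph induced on $[m]$, so that $H_m$ is distributed as $H_d(m,p)$.
Let $X_m$ be the order of the component of vertex $1$ in $H_m$, and let $u(m,k)=\pr\brk{X_m=k}$.
Note that $X_1\leq X_2\leq\cdots$.

A set is a component if and only if it induces a connected hypergraph and no edge joins it to its complement.
Therefore, for $1\leq k\leq m$,
\begin{equation}\label{eqexact}
u(m,k)=\binom{m-1}{k-1}(1-p)^{\binom md-\binom kd-\binom{m-k}d}\cdot\pr\brk{H_k\mbox{ is connected}}.
\end{equation}
Furthermore, the definition of $c$ gives
\begin{equation}\label{eqbinom}
\binom l{d-1}\ln(1-p)=-c\,(l/n)^{d-1}+O(1/n)\qquad(0\leq l\leq2n).
\end{equation}
Combining the two, we obtain for $1\leq k\leq m\leq2n$
\begin{align}
u(m+1,k)&=u(m,k)\,\frac m{m+1-k}\,(1-p)^{\binom m{d-1}-\binom{m-k}{d-1}}\nonumber\\
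&=u(m,k)\exp\brk{g\bc{\frac mn}-g\bc{\frac{m+1-k}n}+O(1/n)}.\label{eqratio}
\end{align}

\begin{lemma}\label{Lemma_sub}
If $l=\rho n+o(n)$, then $\Erw(X_l^2)=O(1)$.
\end{lemma}
\begin{proof}
Explore the component by breadth first search.
At each vertex at most $\binom l{d-1}$ new $d$-sets are tested, and each edge found contributes at most $d-1$ new vertices.
So $X_l$ is stochastically dominated by the total progeny of a Galton--Watson process with offspring law $(d-1)\Bin(\binom l{d-1},p)$.
This law has variance $\tau^2=O(1)$ and mean $\lambda=c(d-1)\rho^{d-1}+o(1)=1-\rho B+o(1)$.
The total progeny thus has mean $(1-\lambda)^{-1}=O(1)$ and variance $\tau^2(1-\lambda)^{-3}=O(1)$.
\qed\end{proof}

\begin{lemma}\label{Lemma_EFP}
Let $r_1>r_2\geq r_3\geq\cdots\geq0$ have a finite sum $r$.
If a bounded real sequence $(\alpha_h)_{h\in\ZZ}$ satisfies $\sum_{j\geq1}r_j\alpha_{h-j}=\beta$ for all $h\in\ZZ$, then $\alpha_h=\beta/r$ for all $h$.
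\end{lemma}
\begin{proof}
Subtracting the equations for $h$ and $h+1$ gives $r_1\alpha_h=\sum_{j\geq1}(r_j-r_{j+1})\alpha_{h-j}$.
With $S=\sup_h\alpha_h$ it follows that
$$r_1(S-\alpha_h)=\sum_{j\geq1}(r_j-r_{j+1})(S-\alpha_{h-j})\geq(r_1-r_2)(S-\alpha_{h-1}).$$
Take a sequence of indices $h$ along which $\alpha_h\to S$.
By induction, $\alpha_{h-j}\to S$ for every fixed $j$, and dominated convergence yields $\beta=rS$.
The same argument applied to $(-\alpha_h)$ yields $\beta=r\inf_h\alpha_h$.
\qed\end{proof}

\section{Proof of Theorem~\ref{Thm_LLT}}\label{Sec_Proof}

\emph{If Theorem~\ref{Thm_LLT} failed, there would be a sequence of counterexamples $(n,p,\nu)$ with $n\to\infty$ and $c$ convergent.
So it suffices to take a sequence as in Section~\ref{Sec_Pre}, together with integers $\nu$ such that $|\nu-\mu|\leq v$, and to show that $\pr\brk{\order(H_n)=\nu}\sim\varphi(\nu)$ along some subsequence.
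We may assume that $v\geq n^{0.6}$.}

\subsection{Outline}

Choose positive integers $w=w(n)$ with $v=o(w)$ and $w=o(n^{2/3})$.
Let $W=\{n-w,\ldots,n+w-1\}$, and define the expected \emph{sojourn time} at $k$ by
$$a_k=\sum_{m\in W}u(m,k).$$
The first proposition, proved in Section~\ref{Sec_LLN}, is a law of large numbers.

\begin{proposition}\label{Prop_LLN}
We have $\pr\brk{X_n\leq n^{1/4}}=\rho+o(1)$ and $\pr\brk{|X_n-\mu|\leq n^{0.6}}=1-\rho+o(1)$.
\end{proposition}

The second, proved in Section~\ref{Sec_Gauss}, separates the Gaussian density from the sojourn time.

\begin{proposition}\label{Prop_Gauss}
For $|k-\mu|\leq2v$ we have $u(n,k)\sim(A/B)\,a_k\,\varphi(k)$.
Moreover, $\pr\brk{|X_m-\mu|\leq2v}=o(1)$ for $m=n\pm w$.
\end{proposition}

The third is the subject of Section~\ref{Sec_Sojourn}.

\begin{proposition}\label{Prop_Sojourn}
There are a constant $a$ and a subsequence along which $a_k=a+o(1)$ uniformly for $|k-\mu|\leq v$.
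\end{proposition}

\noindent\emph{Proof of Theorem~\ref{Thm_LLT}.}
Pass to this subsequence.
By Propositions~\ref{Prop_Gauss} and~\ref{Prop_Sojourn} there is a constant $b$ such that $u(n,k)=(b+o(1))\varphi(k)$ uniformly for $|k-\mu|\leq v$.
Over this range the $\varphi(k)$ sum to $1+o(1)$, while the $u(n,k)$ sum to $1-\rho+o(1)$ by Proposition~\ref{Prop_LLN}.
Hence $b=1-\rho+o(1)$.
As $\nu\sim(1-\rho)n$, the number $Z$ of components of order $\nu$ in $H_n$ satisfies
$$\Erw(Z)=\frac n\nu\,u(n,\nu)\sim\varphi(\nu).$$
Given that a particular $\nu$-set is a component, the other vertices span a copy of $H_{n-\nu}$.
Since at most one component is strictly larger than all others,
$$\Erw(Z)\cdot\pr\brk{\order(H_{n-\nu})<\nu}\leq\pr\brk{\order(H_n)=\nu}\leq\Erw(Z).$$
Finally, $\pr\brk{\order(H_{n-\nu})\geq\nu}\leq\frac n\nu\pr\brk{X_{n-\nu}\geq\nu}=o(1)$ by Markov's inequality and Lemma~\ref{Lemma_sub}.
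\qed

\subsection{Proof of Proposition~\ref{Prop_LLN}}\label{Sec_LLN}

A tail bound follows from~\eqref{eqratio} and the trivial inequality $u(m,k)\leq1$.

\begin{lemma}\label{Lemma_tail}
There is a constant $\gamma>0$ such that $u(n,k)=O\bc{\exp\brk{-\gamma k(k-\mu)^2/n^2}}$ for $1\leq k\leq n$.
\end{lemma}
\begin{proof}
Write $g(x)-g(z)=(x-z)D(x,z)$, where $D(x,z)=\int_0^1g'(\theta x+(1-\theta)z)\,d\theta$.
As $g''\leq-1/4$ on $(0,2]$, we have $\partial D/\partial z\leq-1/8$ on $(0,2]^2$.
As $D(1,\rho)=0$, there is a constant $C$ such that $|D(x,\rho)|\leq C|x-1|$ for $|x-1|\leq1/2$.
Fix $0<\eta\leq1/2$ with $1/16-C\eta\geq1/20$.

Put $t=k-1-\mu$ and $s=\lfloor\eta|t|\rfloor\leq n/2$.
The arguments of $g$ in~\eqref{eqratio} are $x=m/n$ and $z=\rho+(m-n-t)/n$, and $x-z=(k-1)/n$.
\begin{description}
\item[1st case: $t\geq0$.] For $n\leq m\leq n+s$ we have $0<z\leq\rho-|t|/(2n)$.
Hence $D(x,z)\geq D(x,\rho)+|t|/(16n)\geq|t|/(20n)$.
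\item[2nd case: $t<0$.] For $n-s\leq m\leq n$ we have $z\geq\rho+|t|/(2n)$, and in particular $m\geq k$.
Hence $D(x,z)\leq D(x,\rho)-|t|/(16n)\leq-|t|/(20n)$.
\end{description}
Apply~\eqref{eqratio} $s$ times to compare $u(n,k)$ with $u(n+s,k)\leq1$ in the first case, and with $u(n-s,k)\leq1$ in the second.
This gives
$$u(n,k)\leq\exp\brk{-\frac{s(k-1)|t|}{20n^2}+O(1)}=\exp\brk{-\frac{\eta k(k-\mu)^2}{20n^2}+O(1)},$$
as claimed.
\qed\end{proof}

If $k>n^{1/4}$ and $|k-\mu|>n^{0.6}$, then $k(k-\mu)^2/n^2=\Omega(n^{0.2})$; to see this, distinguish $k\leq\mu/2$ from $k>\mu/2$.
So by Lemma~\ref{Lemma_tail} the two probabilities in the proposition add up to $1-o(1)$.
To compute the first, let $l=\lfloor\rho n\rfloor$.
For $k\leq n^{1/4}$, equations~\eqref{eqexact}, \eqref{eqbinom}, and~\eqref{eqrho} yield
\begin{align*}
u(n,k)&=u(l,k)\prod_{i=1}^{k-1}\frac{n-i}{l-i}\,\prod_{i=1}^k(1-p)^{\binom{n-i}{d-1}-\binom{l-i}{d-1}}\\
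&=u(l,k)\,\rho^{1-k}\exp\brk{ck(\rho^{d-1}-1)+O(k^2/n)}=(\rho+o(1))\,u(l,k).
\end{align*}
Now sum over $k\leq n^{1/4}$, and note that $\pr\brk{X_l\leq n^{1/4}}=1-o(1)$ by Lemma~\ref{Lemma_sub}.
\qed

\subsection{Proof of Proposition~\ref{Prop_Gauss}}\label{Sec_Gauss}

Let $k=\mu+t$ and $m=n+s$, where $|t|\leq2v$ and $|s|\leq w$.
Since $g(1)=g(\rho)$, Taylor's formula shows that the exponent in~\eqref{eqratio} equals
$$g'(1)\frac sn-g'(\rho)\frac{s-t}n+O(w^2/n^2)=\frac{Bt-As}n+O(w^2/n^2).$$
Adding up the exponents between $n$ and $n+s$ incurs an error of $O(w^3/n^2+w/n)=o(1)$.
Recalling that $\sigma^2=An/B^2$, we get
\begin{equation}\label{eqGauss}
u(n+s,k)\sim u(n,k)\exp\brk{\frac{2Bts-As^2}{2n}}
=u(n,k)\exp\brk{\frac{t^2}{2\sigma^2}}\exp\brk{-\frac{A(s-Bt/A)^2}{2n}}.
\end{equation}
Both $t$ and $\sqrt n$ are $o(w)$, so the sum of the last factor over $-w\leq s<w$ is $(1+o(1))\sqrt{2\pi n/A}$.
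As $\sqrt{2\pi n/A}=(B/A)\sqrt{2\pi}\,\sigma$, we conclude that $a_k\sim(B/A)\,u(n,k)/\varphi(k)$.

Furthermore, \eqref{eqGauss} and $u(n,k)\leq1$ give $u(n\pm w,k)\leq\exp(-\Omega(w^2/n))=o(1/n)$.
Summing over $k$ proves the second assertion.
\qed

\section{The Sojourn Times}\label{Sec_Sojourn}

\emph{The conventions of Section~\ref{Sec_Proof} remain in force.}

\subsection{Outline}

We first check that vertex $1$ is unlikely to join the giant component during the time window $W$.
Proposition~\ref{Prop_LLN} applies to the two sequences $(n\pm w,p)$ as well, and their parameters $c$ and $\rho$ have the same limits as those of $(n,p)$.
Hence there is $\Delta=o(n)$ with $\Delta\geq w$ such that $\pr\brk{X_m\geq\mu-\Delta}=1-\rho+o(1)$ for both $m=n-w$ and $m=n+w$.
Since $X_{n-w}\leq X_{n+w}$, subtracting gives
\begin{equation}\label{eqfar}
\pr\brk{X_{n-w}<\mu-\Delta\leq X_{n+w}}=o(1).
\end{equation}
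The jumps from states near $\mu$ are described by
$$r_j(m,i)=\pr\brk{X_{m+1}\geq i+j\mid X_m=i}\qquad(j\geq1).$$
The following lemma is proved in Section~\ref{Sec_Jump}.

\begin{lemma}\label{Lemma_jump}
There are constants $C$ and $r_1>r_2\geq r_3\geq\cdots\geq0$ and a subsequence along which the following holds uniformly for $m\in W$ and $|i-\mu|\leq\Delta$.
\begin{enumerate}
\item For all $j\geq1$ we have $r_j(m,i)\leq Cj^{-2}$.
\item For each fixed $j\geq1$ we have $r_j(m,i)=r_j+o(1)$.
\end{enumerate}
In particular, $r=\sum_{j\geq1}r_j$ is finite.
\end{lemma}

\noindent\emph{Proof of Proposition~\ref{Prop_Sojourn}.}
Pass to a subsequence along which Lemma~\ref{Lemma_jump} holds and $\pr\brk{X_{n-w}<\mu\leq X_{n+w}}$ tends to a limit $\beta$.
The process $(X_m)$ leaves each state at most once.
So for $|i-\mu|\leq\Delta$ we have $1\geq\sum_{m\in W}u(m,i)r_1(m,i)=(r_1+o(1))a_i$, whence
\begin{equation}\label{eqbounded}
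a_i\leq2/r_1.
\end{equation}

Now let $|k-\mu|\leq2v$.
The process also passes the level $k$ at most once.
Splitting according to the time and the starting point of this jump, we obtain
\begin{equation}\label{eqcross}
\pr\brk{X_{n-w}<k\leq X_{n+w}}=\sum_{j\geq1}\sum_{m\in W}\pr\brk{X_m=k-j,\ X_{m+1}\geq k}.
\end{equation}
By the second assertion of Proposition~\ref{Prop_Gauss}, the left hand side is $\beta+o(1)$.
On the right, the events with $k-j<\mu-\Delta$ are disjoint and are contained in the event in~\eqref{eqfar}.
Therefore,
\begin{equation}\label{eqrenewal}
\beta+o(1)=\sum_{1\leq j\leq k-\mu+\Delta}\ \sum_{m\in W}u(m,k-j)\,r_j(m,k-j).
\end{equation}
Here $k-\mu+\Delta\to\infty$.
By Lemma~\ref{Lemma_jump} and~\eqref{eqbounded}, the inner sum is $O(j^{-2})$, and for fixed $j$ it equals $r_ja_{k-j}+o(1)$.

We claim that the proposition holds with $a=\beta/r$.
Otherwise, along a further subsequence there are integers $k=k(n)$ with $|k-\mu|\leq v$ such that $a_k$ stays bounded away from $\beta/r$.
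By~\eqref{eqbounded} and a diagonal argument, we may assume that $a_{k+h}$ tends to a limit $\alpha_h\in[0,2/r_1]$ for every fixed $h\in\ZZ$.
Apply~\eqref{eqrenewal} with $k+h$ in place of $k$.
Dominated convergence gives the renewal equation
$$\sum_{j\geq1}r_j\alpha_{h-j}=\beta\qquad(h\in\ZZ).$$
Thus $\alpha_0=\beta/r$ by Lemma~\ref{Lemma_EFP}, a contradiction.
\qed

\subsection{Proof of Lemma~\ref{Lemma_jump}}\label{Sec_Jump}

Given disjoint sets $G,R$ and a further vertex $x$, let $F(G,R)$ be the following random hypergraph on $G\cup R\cup\{x\}$.
Each $d$-set that contains $x$ or lies inside $R$ is an edge with probability $p$, independently, and there are no other edges.
Let $K$ be the component of $x$.
Put $J=|K\setminus G|$ if $K$ meets $G$, and $J=0$ otherwise.

The event that a set $G$ is the component of vertex $1$ in $H_m$ depends only on the $d$-subsets of $[m]$ that meet $G$.
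Given this event, the edges of $H_{m+1}$ not contained in $G$ therefore form a copy of $F(G,R)$, with $R=[m]\setminus G$ and $x=m+1$, and we have $X_{m+1}-X_m=J$.
Thus $r_j(m,i)=\pr\brk{J\geq j}$, where $|G|=i$ and $|R|=m-i$.

We compare all these hypergraphs with a single one.
Let $F_0=F(G_0,R_0)$, where $|G_0|=\lceil\mu+\Delta\rceil$ and $|R_0|=\lceil\rho n+2\Delta\rceil$, and define $K_0$ and $J_0$ accordingly.
The set $N$ of neighbors of $x$ in $F_0$ satisfies $\Erw(|N|^2)=O(1)$, because the degree of $x$ is binomial with bounded mean.
Moreover, $N$ is independent of the edges inside $R_0$.
The set $K_0\setminus\{x\}$ consists of $N\cap G_0$ and of the components, within $R_0$, of the vertices of $N\cap R_0$.
Conditioning on $N$ and using the Cauchy--Schwarz inequality and Lemma~\ref{Lemma_sub}, we find
\begin{equation}\label{eqK}
\Erw\bc{(|K_0|-1)^2}\leq\Erw(|N|^2)\,\Erw\big(X_{|R_0|}^2\big)=O(1).
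\end{equation}

For $m\in W$ and $|i-\mu|\leq\Delta$, we can obtain $F(G,R)$ from $F_0$ by deleting a fixed set of $O(\Delta)$ vertices of $G_0\cup R_0$, together with their edges.
Then $J\leq|K|\leq|K_0|$, so the first assertion follows from~\eqref{eqK} and Markov's inequality.
By symmetry, each vertex of $G_0\cup R_0$ belongs to $K_0$ with probability at most $\Erw(|K_0|)/\min\{|G_0|,|R_0|\}=O(1/n)$.
If $K_0$ contains no deleted vertex, then $J=J_0$.
Consequently,
$$r_j(m,i)=\pr\brk{J_0\geq j}+O(\Delta/n).$$
The law of $J_0$ depends on neither $m$ nor $i$.
So the second assertion holds along any subsequence on which $\pr\brk{J_0\geq j}$ has a limit $r_j$ for every $j$, and a diagonal argument provides one.

Clearly $r_j\geq r_{j+1}$.
Finally, $J_0=1$ if $x$ lies in at least one edge and no edge through $x$ meets $R_0$.
Hence
$$\pr\brk{J_0=1}\geq\bc{1-(1-p)^{\binom{|G_0|}{d-1}}}(1-p)^{\binom{|G_0|+|R_0|}{d-1}}=\Omega(1)$$
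by~\eqref{eqbinom}, and so $r_1>r_2$.
\qed

\section{Conclusion}\label{Sec_Conclusion}

The proof rests on two features of $\hnp$: the law of a component depends explicitly on the total number of vertices, and the hypergraph outside the giant component is subcritical.
The parameter $\sigma^2$ arises from the two slopes $g'(\rho)$ and $g'(1)$, without a variance computation, and neither the jump law nor the constant $\beta$ has to be evaluated.

Because it uses compactness, the argument gives no rate of convergence.
It also needs $c$ to stay away from $(d-1)^{-1}$, since Lemma~\ref{Lemma_sub} fails at the threshold.
It would be interesting to know whether a quantitative renewal theorem extends the method to the barely supercritical range of~\cite{BR16}.

\end{document}
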